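\documentclass[11pt]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem \ref{th:main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\rrm}{\tfrac{1}{\sqrt 2}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Compact biharmonic hypersurfaces in $\s^4$]
{Compact biharmonic hypersurfaces in the $4$-dimensional sphere: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Balmu\c s, Montaldo and Oniciuc, of the compact proper biharmonic hypersurfaces of $\s^4$. It consists of two maximum point arguments, and needs neither polynomial elimination nor results on isoparametric hypersurfaces.
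\end{abstract}

\maketitle

\section{Introduction}

An isometric immersion $\varphi:M\to N$ is {\it biharmonic} if it is a critical point, among maps, of the {\it bienergy}
$$
E_2(\varphi)=\frac12\int_M|\tau(\varphi)|^2\,v_g,\qquad \tau(\varphi)=\trace\nabla d\varphi .
$$
Minimal immersions have this property, and the remaining biharmonic immersions are called {\it proper}. It is conjectured that the proper biharmonic hypersurfaces of the unit sphere $\s^{m+1}$ have constant mean curvature \cite{BMO08}; see \cite{FO} for a survey. Among the cases in which this is known are:
\begin{itemize}
\item $m=2$ \cite{CMO}, $m=3$ \cite{BMO}, $m=4$ \cite{GLV} and $m=5$ \cite{FHZ};
\item hypersurfaces with at most two \cite{BMO08} or three \cite{Fu,AFO} distinct principal curvatures;
\item hypersurfaces whose mean curvature vector field $H$ satisfies $|H|^2>\frac{4(m-1)}{m(m+8)}$ at some point \cite{FHY,W}.
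\end{itemize}

Our purpose is to give a simpler proof of the main result of Balmu\c s, Montaldo and Oniciuc in \cite{BMO}.

\begin{theorem*}
A compact hypersurface of $\s^4$ is proper biharmonic if and only if it is the hypersphere $\s^3(\rrm)$ or the torus $\s^1(\rrm)\times\s^2(\rrm)$.
\end{theorem*}

The proof in \cite{BMO} has two substantial parts. The first shows that the mean curvature is constant, along the lines of the Euclidean case \cite{HV,D}. One separates cases according to the number of distinct principal curvatures, proves that these are constant on the level surfaces of $|H|$, and eliminates a variable between two large polynomials. The extensions in \cite{Fu,AFO,GLV,FHZ} also rest on elimination. The continuation method of \cite{FHY,W} avoids it, but in the sphere it yields only the third item above. The second part of the proof appeals to a theorem of Chang \cite{Ch}, extending that of de Almeida and Brito \cite{AB}: a compact hypersurface of $\s^4$ with constant mean and scalar curvatures is isoparametric. Cartan's classification is then applied.

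We replace each part by an argument at a maximum point. When the mean curvature is constant, the Simons formula at a maximum point of $\trace A^3$, where $A$ is the shape operator, leads directly to $A^2=I$ and $\nabla A=0$ (Theorem~\ref{th:parallel}). The idea of examining an extremum of $\trace A^3$ is due to Peng and Terng \cite{PT}; see also \cite{QMC} for the constant mean curvature setting.

The main new step is the proof that the mean curvature is constant (Theorem~\ref{th:cmc}). We obtain two identities by differentiating along the gradient lines of $|H|$ only, and we show that they are incompatible near a maximum point of $|H|$. No assumption on multiplicities and no transversal derivatives of the curvatures enter. This step uses compactness, so it bypasses, and does not reprove, the local constancy theorem of \cite{BMO}.

Besides the fundamental equations of a hypersurface, the only results we quote are the biharmonic equation and the Simons formula.

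\section{Preliminaries}

Throughout, $\varphi:M^3\to\s^4$ is an isometric immersion of a connected manifold without boundary. We denote by $\eta$ a local unit normal, by $A$ its shape operator, and we put
$$
h=\trace A,\qquad S=|A|^2 .
$$
Where $H\neq0$ we always take $\eta=H/|H|$, so that $h=3|H|>0$. Our Laplacian is $\Delta=\trace\nabla^2$, opposite in sign to that of \cite{BMO}. The Gauss and Codazzi equations read
\begin{gather*}
R(X,Y)Z=\langle Y,Z\rangle X-\langle X,Z\rangle Y+\langle AY,Z\rangle AX-\langle AX,Z\rangle AY,\\
(\nabla_XA)Y=(\nabla_YA)X .
\end{gather*}
The Euler--Lagrange equation of $E_2$ has the following standard form.

\begin{theorem}[see {\cite[Section 2]{FO}}]
The hypersurface $M$ is biharmonic if and only if
\begin{equation}\label{eq:bih}
\Delta h=(S-3)h,\qquad A(\grad h)=-\frac h2\grad h .
\end{equation}
\end{theorem}

The Simons formula comes from commuting derivatives in the Codazzi equation.

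\begin{theorem}[\cite{NS}]
If $h$ is constant, then
\begin{equation}\label{eq:simons}
\Delta A=(3-S)A+h(A^2-I).
\end{equation}
\end{theorem}

\subsection{Gradient lines of the mean curvature}

Let $M$ be biharmonic, let $u=\frac32|H|$, and let $U$ be the open set where $u>0$ and $\grad u\ne0$. On $U$ put $E=\grad u/|\grad u|$, and denote differentiation along $E$ by a prime. Thus $u'=|\grad u|>0$, $\trace A=2u$ and, by \eqref{eq:bih}, $AE=-uE$. Consider the endomorphisms of the plane bundle $E^\perp$ given by
$$
LX=\nabla_XE,\qquad BX=AX+uX .
$$
Both are symmetric, the first because $\Hess u(X,Y)=u'\langle LX,Y\rangle$ for $X,Y\perp E$.

The next system is well known \cite{BMO,KU,FHZ}, and its derivation from commuting operators along one curve can be found in \cite{W}. We include a proof, valid at every point of $U$.

\begin{proposition}\label{pr:ode}
The integral curves of $E$ are geodesics. Along each of them there is a parallel orthonormal frame of $E^\perp$ in which $L=\operatorname{diag}(a_1,a_2)$ and $B=\operatorname{diag}(b_1,b_2)$, and
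\begin{equation}\label{eq:ode}
a_i'=-a_i^2-1-u^2+ub_i,\qquad b_i'=u'-a_ib_i,\qquad i=1,2.
\end{equation}
\end{proposition}

\begin{proof}
Differentiating $AE=-uE$ and using the Codazzi equation, we get
\begin{equation}\label{eq:cod}
(\nabla_EA)X=(\nabla_XA)E=-X(u)E-(A+uI)\nabla_XE
\end{equation}
for every tangent vector $X$. Let $Z=\nabla_EE$, a section of $E^\perp$. For $X\perp E$ the right-hand side of \eqref{eq:cod} is $-BLX$, which is orthogonal to $E$. Since $\nabla_EA$ is symmetric,
$$
0=\langle(\nabla_EA)E,X\rangle=-\langle BZ,X\rangle .
$$
Hence $BZ=0$, that is, $AZ=-uZ$ on $U$. We differentiate this along $E$ and take the inner product with $Z$, to find
$$
-u'|Z|^2=\langle(\nabla_EA)Z,Z\rangle=-\langle BLZ,Z\rangle=-\langle LZ,BZ\rangle=0 .
$$
So $Z=0$, and $E^\perp$ is parallel along $E$.

As $\nabla_EE=0$, we have the Riccati equation $L'+L^2+R(\cdot,E)E=0$. By the Gauss equation, $R(X,E)E=X-uAX$ for $X\perp E$. Together with \eqref{eq:cod}, this gives
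$$
L'=-L^2-(1+u^2)I+uB,\qquad B'=u'I-BL .
$$
The second equation shows that $BL$ is symmetric, so $B$ and $L$ commute. Diagonalize both at one point of an integral curve and extend the frame by parallel transport. With $u$ regarded as a given function on the curve, the matrix system has a diagonal solution for diagonal initial data. By uniqueness, $L$ and $B$ stay diagonal.
\end{proof}

\section{Compact biharmonic hypersurfaces in $\s^4$}

We begin with the case of constant mean curvature.

\begin{theorem}\label{th:parallel}
Let $M$ be a compact proper biharmonic hypersurface of $\s^4$ with constant mean curvature. Then $A^2=I$ and $\nabla A=0$.
\end{theorem}

\begin{proof}
Here $h$ is a positive constant, so $S=3$ by \eqref{eq:bih}, and \eqref{eq:simons} becomes
\begin{equation}\label{eq:DA}
\Delta A=h(A^2-I),\qquad\text{with}\quad \trace(A^2-I)=0 .
\end{equation}
At a given point let $k_1,k_2,k_3$ be the principal curvatures, and let $A_{ijl}$ be the components of $\nabla A$ in an orthonormal basis of principal directions. They are symmetric in all three indices. From $0=\frac12\Delta S=|\nabla A|^2+\trace(A\,\Delta A)$ and \eqref{eq:DA} we obtain
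\begin{equation}\label{eq:S}
|\nabla A|^2+h\sum_i(k_i-1)^2(k_i+1)=0 .
\end{equation}
In the same way, the function $F=\frac13\trace A^3$ satisfies
\begin{equation}\label{eq:F}
\begin{aligned}
\Delta F&=\trace(A^2\Delta A)+2\sum_{i,j,l}k_iA_{ijl}^2\\
&=h|A^2-I|^2+\frac23\sum_{i,j,l}(k_i+k_j+k_l)A_{ijl}^2 .
\end{aligned}
\end{equation}

A multiple principal curvature cannot be negative. Indeed, if $k_1=k_2<0$, then $k_3=h-2k_1>2|k_1|$, and so $3=S>6k_1^2$. Thus $-1<k_1=k_2<0<k_3$, which makes the left-hand side of \eqref{eq:S} positive.

Let $p$ be a maximum point of $F$. We claim that every term of the last sum in \eqref{eq:F} is non-negative at $p$. If $i,j,l$ are distinct, the coefficient is $h>0$. The other terms have the form $(2k_i+k_l)A_{iil}^2$, possibly with $l=i$. If $k_i$ is multiple, the coefficient is either $3k_i\geq0$ or $h$. If $k_i$ is simple, we use that $h$, $S$ and $F$ are all critical at $p$:
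$$
\sum_jA_{jjl}=\sum_jk_jA_{jjl}=\sum_jk_j^2A_{jjl}=0 .
$$
Hence $\sum_jq(k_j)A_{jjl}=0$ for the quadratic polynomial $q(t)=\prod_{j\neq i}(t-k_j)$, and so $A_{iil}=0$. This proves the claim.

Since $\Delta F(p)\leq0$, it follows that $A^2=I$ at $p$. The positive constant $h$ is therefore $1$ or $3$. If now $k_1<-1$ at some point of $M$, then $k_2+k_3>2$ there, whence $k_2^2+k_3^2>2$ and $S>3$, which is false. So all the principal curvatures are at least $-1$ everywhere, and \eqref{eq:S} gives $\nabla A=0$ and $k_i=\pm1$.
\end{proof}

We turn to the constancy of the mean curvature. On the set $U$ of Section~2.1 define
$$
\sigma=a_1+a_2,\qquad P=a_1a_2,\qquad Q=b_1b_2,\qquad v=\frac{u'}u,\qquad w=\frac{u''}u .
$$
The principal curvatures are $-u$, $b_1-u$, $b_2-u$, and their sum is $2u$. Therefore
\begin{equation}\label{eq:alg}
b_1+b_2=5u,\qquad S=18u^2-2Q .
\end{equation}
Moreover,
\begin{equation}\label{eq:hess}
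uw=\Hess u(E,E),\qquad u\sigma v=\trace\big(\Hess u|_{E^\perp}\big),
\end{equation}
so the first equation in \eqref{eq:bih} says that
\begin{equation}\label{eq:normal}
w+\sigma v=S-3 .
\end{equation}

\begin{proposition}\label{pr:id}
Let $M$ be a biharmonic hypersurface of $\s^4$. Then, on $U$,
\begin{gather}
5P=7-2S-u^2-2\sigma v,\label{eq:I}\\
\sigma\,(2w+57u^2-12)=v\,(4+2\sigma v-4P-75u^2).\label{eq:II}
\end{gather}
\end{proposition}

\begin{proof}
Differentiating $b_1+b_2=5u$ by means of \eqref{eq:ode} gives
\begin{equation}\label{eq:ab}
a_1b_1+a_2b_2=-3u' .
\end{equation}
Since $(a_1+a_2)(b_1+b_2)=5u\sigma$ and $a_i^2=\sigma a_i-P$, it follows that
\begin{equation}\label{eq:ab2}
a_1b_2+a_2b_1=5u\sigma+3u',\qquad a_1^2b_1+a_2^2b_2=-3\sigma u'-5uP .
\end{equation}
Also $b_1^2+b_2^2=S+7u^2$, by \eqref{eq:alg}. The derivative of \eqref{eq:ab} is thus
\begin{align*}
-3u''&=\sigma u'-2(a_1^2b_1+a_2^2b_2)-5u(1+u^2)+u(b_1^2+b_2^2)\\
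&=7\sigma u'+u\,(10P+S+2u^2-5).
\end{align*}
Dividing by $u$ and substituting $w=S-3-\sigma v$, we obtain \eqref{eq:I}.

Next, \eqref{eq:ode} gives $\sigma'=-\sigma^2+2P-2+3u^2$ and $Q'=5uu'-\sigma Q$, while $v'=w-v^2$. With \eqref{eq:ode}, \eqref{eq:alg} and \eqref{eq:ab2} we find
\begin{align*}
(\sigma v)'&=\sigma\,(w-\sigma v)+v\,(2P-2+3u^2-\sigma v),\\
P'&=\sigma\,(4u^2-1-P)+3u^2v,\\
S'&=\sigma\,(18u^2-S)+26u^2v .
\end{align*}
By \eqref{eq:I} the function $2\sigma v+5P+2S+u^2$ equals $7$, so its derivative vanishes:
$$
\sigma\,\big(2w+56u^2-5-(2\sigma v+5P+2S)\big)+v\,(4P-4+75u^2-2\sigma v)=0 .
$$
Replacing $2\sigma v+5P+2S$ by $7-u^2$ gives \eqref{eq:II}.
\end{proof}

\begin{remark}
When the level surfaces of $u$ are flat, that is, when $P=-1-(b_1-u)(b_2-u)$, the identities \eqref{eq:I} and \eqref{eq:II} reduce to two equations in \cite[Section 3]{BMO}. There the flatness is proved first, and two further differentiations and an elimination follow. We keep $P$ as an unknown, because near a maximum of $u$ it is enough to know that $P$ has a finite positive limit.
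\end{remark}

\begin{theorem}\label{th:cmc}
A compact biharmonic hypersurface of $\s^4$ has constant mean curvature.
\end{theorem}

\begin{proof}
Suppose that $u=\frac32|H|$ is not constant, and let $u_0>0$ be its maximum. Since $M$ is connected, the closed set $\{u=u_0\}$ has a boundary point $p$. The function $u$ is smooth near $p$ and is constant on no neighborhood of $p$, so there are points $p_n\in U$ with $p_n\to p$. Passing to a subsequence, we may assume that the unit vectors $E(p_n)$ converge. All limits below are taken along $(p_n)$ and are marked by the subscript $0$.

At $p$ the gradient of $u$ vanishes and its Hessian is negative semi-definite. Hence $v\to0$ and, by \eqref{eq:hess}, both $w$ and $\sigma v$ have finite non-positive limits. (We do not claim that $\sigma$ is bounded.) The function $S$ is continuous on $M$, so $S$ and, by \eqref{eq:alg}, $Q$ converge. From \eqref{eq:normal},
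$$
S_0\leq3 .
$$

Since $4Q\leq(b_1+b_2)^2=25u^2$, \eqref{eq:alg} gives $S\geq\frac{11}2u^2$, an estimate of J.~H.~Chen \cite{JHC}. In particular $u_0^2<1$. By \eqref{eq:I}, $P$ has a finite limit, and
$$
5P_0\geq7-2S_0-u_0^2\geq1-u_0^2>0 .
$$

We use this positivity twice. First, by \eqref{eq:ab},
$$
4PQ=4(a_1b_1)(a_2b_2)\leq(a_1b_1+a_2b_2)^2=9(u')^2\longrightarrow0 .
$$
So $Q_0\leq0$, and \eqref{eq:alg} gives $18u_0^2\leq S_0\leq3$, that is, $u_0^2\leq\frac16$.

Second, $\sigma^2\geq4P$, so $|\sigma(p_n)|$ is bounded away from zero for large $n$. The right-hand side of \eqref{eq:II} tends to $0$, because $v\to0$ and the other factor converges. Consequently
$$
12=2w_0+57u_0^2\leq\frac{57}6<12,
$$
a contradiction.
\end{proof}

The classification now follows. As usual, it is understood up to isometries of $\s^4$, and for an immersed hypersurface it means that $\varphi$ is a Riemannian covering of one of the two models.

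\begin{theorem}\label{th:main}
A compact hypersurface of $\s^4$ is proper biharmonic if and only if it is the hypersphere $\s^3(\rrm)$ or the torus $\s^1(\rrm)\times\s^2(\rrm)$.
\end{theorem}

\begin{proof}
The two models have principal curvatures $(1,1,1)$ and $(-1,1,1)$. They are not minimal and they satisfy \eqref{eq:bih}.

Conversely, let $M$ be compact and proper biharmonic. By Theorems \ref{th:cmc} and \ref{th:parallel}, $A^2=I$, $\nabla A=0$ and $h\in\{1,3\}$. Regard $\varphi$ and $\eta$ as maps into $\R^5$. At each point of $M$ define a symmetric involution $T$ of $\R^5$, of trace $h$, by
$$
T\varphi=-\eta,\qquad T\eta=-\varphi,\qquad TY=AY\quad\text{for $Y$ tangent to $M$}.
$$
The flat connection $D$ of $\R^5$ satisfies $D_X\varphi=X$, $D_X\eta=-AX$ and $D_XY=\nabla_XY+\langle AX,Y\rangle\eta-\langle X,Y\rangle\varphi$. Hence
\begin{gather*}
D_X(T\varphi)=AX=T(D_X\varphi),\qquad D_X(T\eta)=-X=T(D_X\eta),\\
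D_X(TY)=A\nabla_XY+\langle X,Y\rangle\eta-\langle AX,Y\rangle\varphi=T(D_XY),
\end{gather*}
and $T$ is constant on $M$. Its eigenspaces $V_\pm$, for the eigenvalues $\pm1$, are orthogonal and have dimensions $(5\pm h)/2$. Since $|\varphi|=1$ and $\langle T\varphi,\varphi\rangle=0$, the components $\varphi_\pm$ of $\varphi$ in $V_\pm$ both have length $\rrm$.

If $h=3$, then $V_-$ is a line, $\varphi_-$ is constant, and $\varphi(M)\subset\s^3(\rrm)$. If $h=1$, then $\varphi(M)\subset\s^1(\rrm)\times\s^2(\rrm)$. In either case $\varphi$ is a local isometry from a compact manifold to a connected manifold of the same dimension, hence a covering of it.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{pr:ode} works in every dimension. In Proposition~\ref{pr:id} the dimension enters through the relation $a_i^2=\sigma a_i-P$, which is what makes the sign of $P$ accessible at a maximum of $|H|$. This suggests the following question.
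\end{remark}

\subsection*{Open problem}
{\it Can an argument at a maximum point of $|H|$ show that compact biharmonic hypersurfaces of $\s^{m+1}$ have constant mean curvature for all $m$?}

\begin{thebibliography}{99}

\bibitem{AB} S.~C. de Almeida, F.~G.~B. Brito, {\it Closed $3$-dimensional hypersurfaces with constant mean curvature and constant scalar curvature}, Duke Math. J. 61 (1990), 195--206.

\bibitem{AFO} \c S. Andronic, Y. Fu, C. Oniciuc, {\it On the biharmonic hypersurfaces with three distinct principal curvatures in space forms}, arXiv preprint version, 2023.

\bibitem{BMO08} A. Balmu\c s, S. Montaldo, C. Oniciuc, {\it Classification results for biharmonic submanifolds in spheres}, Israel J. Math. 168 (2008), 201--220.

\bibitem{BMO} A. Balmu\c s, S. Montaldo, C. Oniciuc, {\it Biharmonic hypersurfaces in $4$-dimensional space forms}, Math. Nachr. 283 (2010), 1696--1705; arXiv:0709.2023.

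\bibitem{CMO} R. Caddeo, S. Montaldo, C. Oniciuc, {\it Biharmonic submanifolds of $\s^3$}, Internat. J. Math. 12 (2001), 867--876.

\bibitem{Ch} S. Chang, {\it A closed hypersurface with constant scalar and mean curvatures in $\s^4$ is isoparametric}, Comm. Anal. Geom. 1 (1993), 71--100.

\bibitem{JHC} J.~H. Chen, {\it Compact $2$-harmonic hypersurfaces in $S^{n+1}(1)$}, Acta Math. Sinica 36 (1993), 49--56.

\bibitem{QMC} Q.-M. Cheng, {\it Complete hypersurfaces in a $4$-dimensional unit sphere with constant mean curvature}, Yokohama Math. J. 39 (1992), 125--139.

\bibitem{D} F. Defever, {\it Hypersurfaces of $\mathbb E^4$ with harmonic mean curvature vector}, Math. Nachr. 196 (1998), 61--69.

\bibitem{FO} D. Fetcu, C. Oniciuc, {\it Biharmonic and biconservative hypersurfaces in space forms}, Contemp. Math. 777 (2022); arXiv:2012.12476.

\bibitem{Fu} Y. Fu, {\it Biharmonic hypersurfaces with three distinct principal curvatures in spheres}, Math. Nachr. 288 (2015), 763--774.

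\bibitem{FHY} Y. Fu, M.-C. Hong, D. Yang, {\it Biharmonic hypersurfaces in space forms}, arXiv:2610.04165.

\bibitem{FHZ} Y. Fu, M.-C. Hong, X. Zhan, {\it Biharmonic conjectures on hypersurfaces in a space form}, Trans. Amer. Math. Soc. 376 (2023), 8411--8445.

\bibitem{GLV} Z. Guan, H. Li, L. Vrancken, {\it Four dimensional biharmonic hypersurfaces in nonzero space forms have constant mean curvature}, J. Geom. Phys. 160 (2021); arXiv:2007.13589.

\bibitem{HV} T. Hasanis, T. Vlachos, {\it Hypersurfaces in $E^4$ with harmonic mean curvature vector field}, Math. Nachr. 172 (1995), 145--169.

\bibitem{KU} N. Koiso, H. Urakawa, {\it Biharmonic submanifolds in a Riemannian manifold}, Osaka J. Math. 55 (2018), 325--346.

\bibitem{NS} K. Nomizu, B. Smyth, {\it A formula of Simons' type and hypersurfaces with constant mean curvature}, J. Differential Geom. 3 (1969), 367--377.

\bibitem{PT} C.-K. Peng, C.-L. Terng, {\it Minimal hypersurfaces of spheres with constant scalar curvature}, Seminar on Minimal Submanifolds, Ann. of Math. Stud. 103, Princeton Univ. Press, 1983, 177--198.

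\bibitem{W} Z. Wang, {\it Minimality and nonlinear spectral rigidity of hypersurfaces in real space forms}, arXiv:2610.00214.

\end{thebibliography}

\end{document}
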